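\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\title{Soluble groups that are not subnormal in any IYB group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
For every prime $p$ we construct a finite $p$-group $P$ that is not a
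subnormal subgroup of defect at most two in any involutive Yang--Baxter
(IYB) group. In particular, none of $P\times K$, $P\rtimes K$ and $P\wr K$
is IYB, for any finite group $K$. For any two distinct primes $p$ and $q$
we also construct a group of order $p^aq^2$ that has IYB Sylow subgroups
and is not subnormal, of any defect, in any IYB group. It is supersoluble
when $q$ divides $p-1$. Both constructions start from a Steinberg symbol
of large order in $K_2$ of a modular group algebra. The result for
$p$-groups also uses an action of the units of a group ring on the orbits
of a centralizer.
\end{abstract}

\section{IYB groups and the embedding question}
A finite group $\Gamma$ is called involutive Yang--Baxter, or IYB, when it
has a regular action by affine transformations on an abelian group. The
orbit map of zero is then a bijective $1$-cocycle, and the IYB groups are
exactly the multiplicative groups of finite left braces. The basic example
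is the group $1+J$ of a finite nilpotent ring $J$, acting on itself by
left multiplication.

IYB groups are soluble. Ced\'o, Jespers and del R\'io showed that the
class is closed under direct products, wreath products and Hall subgroups
\cite{CJR}. They deduced that every finite soluble group embeds in an IYB
group. They also embedded every finite nilpotent group in a nilpotent IYB
group, where it is necessarily subnormal. Bachiller found the first
soluble group that is not itself IYB \cite{Bac}.

Ced\'o and Okni\'nski then asked whether, for soluble groups, the property
can be read off from the Sylow subgroups \cite[Question~1.1]{CO}; this is
Problem~21.7 in \cite{KN}. It can when those subgroups have class at most
two \cite{MBJ}. Gong showed that in general it cannot \cite{Gong}, and
Cascella and Vendramin found a counterexample of order $384$, the least
order of a soluble non-IYB group \cite{CV}.

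Gong's argument rests on a non-IYB group of order $p^{24}$, for $p>24$,
which becomes IYB after multiplication by a cyclic group. So the known
failure of the IYB property can sometimes be removed by a direct factor,
and by \cite{CJR} it can always be removed by passing to an overgroup.
This leaves the question of how far the soluble groups really are from the
IYB groups. Is every finite soluble group a direct factor of an IYB group,
or a normal subgroup of one, or at least a subnormal subgroup of one? We
answer all three questions negatively.

\begin{theorem}\label{thm:p}
For every prime $p$ there is a finite $p$-group $P$ for which no IYB group
$\Gamma$ has a series $P\trianglelefteq N\trianglelefteq\Gamma$. In
particular, $P$ is not isomorphic to a normal subgroup of an IYB group,
and $P\times K$, $P\rtimes K$ and $P\wr K$ are non-IYB for every finite
group $K$ and every choice of action.
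\end{theorem}

\begin{theorem}\label{thm:sol}
Let $p$ and $q$ be distinct primes. There is a group $G$ of order
$p^aq^2$, for some $a$, such that all Sylow subgroups of $G$ are IYB and
$G$ is not isomorphic to a subnormal subgroup of any IYB group. If $q$
divides $p-1$, then $G$ is supersoluble.
\end{theorem}

The group in Theorem~\ref{thm:sol} has a normal Sylow $p$-subgroup with
abelian quotient. Thus the subnormal embedding theorem of \cite{CJR} for
nilpotent groups already fails for supersoluble groups. The theorem also
gives counterexamples to Problem~21.7 for every pair of primes, and no
subnormal embedding can repair them.

The order of $\Gamma$ is unrestricted in both theorems, so we must extract
an action of controlled size from an arbitrarily large one. In
Section~\ref{sec:K2} we build $p$-groups that have no faithful affine
action on an abelian $p$-group of polynomially bounded length. Lower bounds
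for faithful representations were first used against affine structures by
Benoist \cite{Ben}, and against the IYB property by Bachiller \cite{Bac}.
Sections~\ref{sec:char} and~\ref{sec:pass} reduce Theorem~\ref{thm:p} to
this construction by letting units of a group ring permute the orbits of a
centralizer. Section~\ref{sec:sol} obtains Theorem~\ref{thm:sol} by
counting fixed points.

Throughout, $[x,y]=xyx^{-1}y^{-1}$, the derived subgroup of $X$ is $X'$,
and $\ell(X)=\log_p|X|$ for a finite $p$-group $X$.

\section{An obstruction from $K_2$ of a local ring}\label{sec:K2}
Let $X$ be a finite $p$-group and $I(X)$ the augmentation ideal of $\Z X$.
For $n\ge0$ let $D_n(X)$ be the set of $x\in X$ such that $x-1\in\fa^2$
for every two-sided ideal $\fa\subseteq I(X)$ whose index in $I(X)$
divides $p^n$. These normal subgroups decrease as $n$ grows. If $X\le Y$,
then $D_n(X)\le D_n(Y)$, as one sees by intersecting ideals with $\Z X$.

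\begin{lemma}\label{lem:small}
If $X$ acts by affine transformations on an abelian group $A$ of order
$p^m$, then $D_{m^2+m}(X)$ acts trivially.
\end{lemma}
\begin{proof}
The action on $A\times\{1\}$ extends to a linear action on $A\oplus\Z$,
and $I(X)$ maps this module into $A$. The group $\Hom(A\oplus\Z,A)$ has
order dividing $p^{m^2+m}$. Take for $\fa$ the annihilator of $A\oplus\Z$
in $I(X)$, and use $\fa^2\subseteq\fa$.
\end{proof}

The rest of this section proves the following statement.

\begin{proposition}\label{prop:H}
For every prime $p$ and integer $c\ge1$ there is a finite $p$-group $H$
with these properties.
\begin{enumerate}
\item[(i)] $H$ is a central extension of a nontrivial IYB group by a
cyclic group.
\item[(ii)] Some central element $z$ of $H$ of order $p$ lies in
$D_n(H')$, where $n=(c\,\ell(H))^c$.
\end{enumerate}
\end{proposition}

We say that $w\in X$ has \emph{width $r$} in $X$ if there are elements
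$a_1,\dots,a_r,b_1,\dots,b_r$ of $X$, all commuting with $w$, such that
$[b_i,a_i]=w$ for all $i$ and $[b_i,a_l]=1$ for $i\ne l$.

\begin{lemma}\label{lem:width}
Let $w$ have width $r$ in $X$, let $1\le j\le r$, and let
$\fa\subseteq I(X)$ be an ideal of index dividing $p^n$. If
$n<\binom rj$, then $(w-1)^j\in\fa$.
\end{lemma}
\begin{proof}
For $S\subseteq\{1,\dots,r\}$ let $a_S$ be the product of the $a_i$,
$i\in S$, in increasing order. The additive map
$\delta_i(x)=b_ixb_i^{-1}-x$ preserves $\fa$ and kills $1$. It sends
$(w-1)^ma_S$ to $(w-1)^{m+1}a_S$ if $i\in S$, and to zero otherwise. Let
$\delta_S$ be the composite of the $\delta_i$ with $i\in S$. For sets
$S\ne S'$ of size $j$ we get
\[
 \delta_S(a_S-1)=(w-1)^ja_S,\qquad \delta_S(a_{S'}-1)=0 .
\]
Suppose $(w-1)^j\notin\fa$. Then none of the $\binom rj$ elements $a_S-1$
of $I(X)/\fa$ lies in the additive subgroup generated by the others.
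Adjoining them one at a time gives a chain of subgroups of length
$\binom rj$, so $n\ge\binom rj$.
\end{proof}

We need the presentation of $K_2$ due to Maazen, Stienstra and van der
Kallen \cite[Theorem~III.5.11.1]{Wei}. If $R$ is a commutative local ring
that is not a field, then $K_2(R)$ is the abelian group generated by the
Dennis--Stein symbols $\langle x,y\rangle$, for $1-xy$ a unit, subject to
\begin{equation}\label{eq:DS}
\begin{gathered}
 \langle x,y\rangle=\langle y,x\rangle^{-1},\qquad
 \langle x,y\rangle\langle x,t\rangle=\langle x,y+t-xyt\rangle,\\
 \langle x,yt\rangle=\langle xy,t\rangle\langle tx,y\rangle .
\end{gathered}
\end{equation}
If $x$ is a unit, $\langle x,y\rangle$ is the Steinberg symbol
$\{x,1-xy\}$. The homomorphism in the next lemma is a residue of the usual
logarithmic differential form of a symbol.

\begin{lemma}\label{lem:symbol}
Let $E=\langle u\rangle\times\langle v\rangle\cong C_{p^k}\times C_{p^k}$,
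with $k\ge1$, and let $R=\F_p[E]$. There is a homomorphism
$\varphi:K_2(R)\to\Z/p^k\Z$ taking $\{u,v\}$ to a generator.
\end{lemma}
\begin{proof}
The local ring $\tilde R=(\Z/p^k\Z)[E]$ has commuting derivations given by
$\partial_1(u^av^b)=au^av^b$ and $\partial_2(u^av^b)=bu^av^b$. Write
$\res x$ for the coefficient of $1$ in $x$, so that
$\res\partial_1x=\res\partial_2x=0$. Put
\[
 \Delta(x,y)=\partial_1x\,\partial_2y-\partial_2x\,\partial_1y
 =\partial_1(x\,\partial_2y)-\partial_2(x\,\partial_1y).
\]
This is an alternating biderivation, and $\res\Delta(x,y)=0$. For $1-xy$
a unit define
\[
 \varphi(x,y)=\res\frac{\Delta(x,y)}{1-xy}.
\]
The additive versions of \eqref{eq:DS} hold for $\varphi$ on $\tilde R$.
The first is immediate. The other two follow from
\begin{gather*}
 1-x(y+t-xyt)=(1-xy)(1-xt),\\
 \Delta(x,y+t-xyt)=(1-xt)\Delta(x,y)+(1-xy)\Delta(x,t),\\
 \Delta(x,yt)=\Delta(xy,t)+\Delta(tx,y).
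\end{gather*}

We claim that $\varphi(x,y)$ depends only on $x$ and $y$ modulo $p$. For
all $x,y\in\tilde R$ and $i\ge0$ we have
$(i+1)x^iy^i\Delta(x,y)=\Delta(x^{i+1}y^i,y)$. Hence the residue of
$x^iy^i\Delta(x,y)$ is killed by $i+1$, and therefore by $p^{i+1}$. It
follows that
\[
 \varphi(px,y)=\sum_{i\ge0}p^{i+1}\res\bigl(x^iy^i\Delta(x,y)\bigr)=0 .
\]
If $1-xy$ is a unit, the first two relations now give
\[
 \varphi(x+pt,y)=\varphi(x,y)+\varphi\bigl(pt(1-xy)^{-1},y\bigr)
 =\varphi(x,y).
\]
Antisymmetry handles the other variable. So $\varphi$ defines a
homomorphism on $K_2(R)$. Finally
$\{u,v\}=\langle u,u^{-1}(1-v)\rangle$ and
$\Delta(u,u^{-1}(1-v))=-v$, whence $\varphi(\{u,v\})=-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:H}]
Put $j=2c+1$ and $k=4j+1$. Let $R$ and $\varphi$ be as in
Lemma~\ref{lem:symbol}, and let $\fm$ be the maximal ideal of $R$. Since
$K_2(R)$ is central in the stable Steinberg group $\St(R)$, the group
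$\Sigma=\St(R)/\ker\varphi$ is a central extension of $\SL(R)$ by
$\Z/p^k\Z$. Its kernel is generated by the image $w$ of $\{u,v\}$.

We use two standard facts \cite[\S\S5, 8, 9]{Mil}. The generators
$x_{ab}(t)$ of $\Sigma$ are additive in $t$ and satisfy
\[
 [x_{ab}(t),x_{bd}(t')]=x_{ad}(tt')\quad(a\ne d),\qquad
 [x_{ab}(t),x_{de}(t')]=1\quad(b\ne d,\ a\ne e).
\]
Also, $w$ is the commutator of any lifts of $\diag(u,u^{-1},1)$ and
$\diag(v,1,v^{-1})$, placed in any three positions.

Take $r\ge j$, to be fixed at the end, and put $N=3r+3$. Let $J$ be the
nilpotent ring of $2N\times2N$ matrices over $R$ whose entries on and
below the diagonal lie in $\fm$. Embed $1+J$ in $\SL_{2N+1}(R)$ by
$g\mapsto\diag(g,(\det g)^{-1})$, and let $H$ be its preimage in $\Sigma$.
Then (i) holds, and
\begin{equation}\label{eq:size}
 \ell(H)\le 4N^2p^{2k}+k .
\end{equation}
The element $z=w^{p^{4j}}$ is central of order $p$.

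For distinct $a,b\in\{1,\dots,N\}$ write $y_{ab}(t)=x_{2a,2b}(t)$, and
call this element \emph{admissible} if $a<b$ or $t\in\fm$. Admissible
elements have order dividing $p$. They lie in $H'$, because
$y_{ab}(t)=[x_{2a,d}(t),x_{d,2b}(1)]$, where we take $d=2a+1$ if $a<b$ and
$d=1$ otherwise. For $a<b$ and $t\in1+\fm$, the product of admissible
elements
\[
 h_{ab}(t)=y_{ba}(t^{-1}-1)\,y_{ab}(1)\,y_{ba}(t-1)\,y_{ab}(-t^{-1})
\]
lifts the diagonal matrix with $t$ and $t^{-1}$ in positions $2a$ and
$2b$. Consequently
\begin{equation}\label{eq:w}
 w=[h_{ab}(u),h_{ad}(v)]\qquad(a<b<d).
\end{equation}
Elements built from disjoint triples of indices commute. Using $r$
disjoint triples, we see that $w$ has width $r$ in $H'$.

Let $Y$ be the set of admissible $y_{ab}(t)$ with
$a,b\in\{r+1,2r+2,3r+3\}$. By \eqref{eq:w}, $w\in\langle Y\rangle$. Every
$y_{ab}(t)\in Y$ has width $r$ in $H'$. To see this, use the pairs
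$y_{ad}(t)$, $y_{db}(1)$, with $a<d\le a+r$ if $a<b$, and with
$1\le d\le r$ if $a>b$. All these elements are admissible, and the
Steinberg relations give the required commutators.

Now let $n<\binom rj$, and let $\fa\subseteq I(H')$ be an ideal of index
dividing $p^n$. By Lemma~\ref{lem:width}, in the ring $\Z H'/\fa^2$ we have
\[
 (w-1)^{2j}=0,\qquad (y-1)^{2j}=0\quad(y\in Y).
\]
We continue to compute in this ring. Expanding $y^p=1$ shows that
$p(y-1)\in(y-1)^2\Z[y]$, so $p^{2j}(y-1)=0$ for $y\in Y$. The elements
$g\in H'$ with $p^{2j}(g-1)=0$ form a subgroup, and hence
$p^{2j}(w-1)=0$. Therefore
\[
 z-1=\sum_{1\le i<2j}\binom{p^{4j}}{i}(w-1)^i=0,
\]
since $p^{2j}$ divides each of these binomial coefficients. This proves
that $z\in D_n(H')$ for all $n<\binom rj$.

The integers $j$ and $k$ do not depend on $r$. By \eqref{eq:size},
$(c\,\ell(H))^c=O(r^{2c})$, which is less than $\binom r{2c+1}$ for large
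$r$. Such an $r$ gives (ii).
\end{proof}

\section{Representations of small degree}\label{sec:char}
Let $J$ be a nilpotent ring of $p$-power order. We show that an
irreducible complex representation of $1+J$ of small degree is scalar on
the square of an ideal of small index. The first step is Halasi's theorem
\cite{Hal} on algebra groups, in a version for rings. We follow the
inductive scheme of Boyarchenko \cite{Boy}, and replace Halasi's
commutator theorem by one identity.

For $x,y\in J$ put $\xi=(1-x)^{-1}$, $\eta=1+y$ and $\zeta=1+xy$. Then
$\xi\zeta=1+\xi x\eta$, so
$\eta\xi\zeta\eta^{-1}=1+\eta x\xi=(1+yx)\xi$. Thus
\begin{equation}\label{eq:id}
 (1+yx)(1+xy)^{-1}=\eta\,\xi\,\zeta\,\eta^{-1}\xi^{-1}\zeta^{-1}.
\end{equation}
For a subring $B$ of $J$, the group $1+B^2$ is generated by the elements
$1+xy$ with $x,y\in B$. Indeed, such elements generate every factor
$(1+B^i)/(1+B^{i+1})\cong B^i/B^{i+1}$ with $i\ge2$.

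\begin{lemma}\label{lem:halasi}
Every irreducible complex representation $\rho$ of $1+J$ is induced from a
linear character of $1+B$ for some subring $B$ of $J$.
\end{lemma}
\begin{proof}
We use induction on $|J|$ and may assume $\deg\rho>1$. Choose $i\ge1$ such
that $\rho$ is scalar on $1+J^{i+1}$ but not on $1+J^i$, and choose
$g\in1+J^i$ with $\rho(g)$ nonscalar. For $h\in1+J$ the operator
$\mu(h)=\rho([g,h])$ is scalar, so $\mu$ is a linear character. It is
nontrivial by Schur's lemma.

Replace $(x,y)$ by $(gx,yg^{-1})$ in \eqref{eq:id}. This does not change
$x$ or $y$ modulo $J^{i+1}$, so it changes $\rho(\xi)$, $\rho(\eta)$ and
$\rho(\zeta)$ only by scalars. These cancel on the right-hand side. On the
left, $1+yx$ is unchanged and $1+xy$ becomes $g(1+xy)g^{-1}$. Hence
$\mu(1+xy)=1$, and $\mu$ is trivial on $1+J^2$. It follows that
$\ker\mu=1+J_1$ for a proper ideal $J_1\supseteq J^2$.

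The operator $\rho(h)$ maps the $\theta$-eigenspace of $\rho(g)$ onto the
$\mu(h)\theta$-eigenspace. By irreducibility the eigenspaces are permuted
transitively, with stabilizer $1+J_1$. So $\rho$ is induced from an
irreducible representation of $1+J_1$, and induction applies.
\end{proof}

For a finite $p$-group $X$ and $e\ge1$, let $V_e(X)$ be the group of units
of augmentation one in $(\Z/p^e\Z)X$. It contains $X$, and it equals $1+J$
for the nilpotent ring $J=I(X)/p^eI(X)$.

\begin{proposition}\label{prop:scalar}
In an irreducible complex representation $\rho$ of $V_e(X)$ of degree at
most $p^m$, every element of $D_{(m+1)^4}(X)$ acts as a scalar.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:halasi}, $\rho$ is induced from a linear character
$\lambda$ of $1+B$, where $|J:B|\le p^m$. As in Lewin \cite{Lew}, we find
a large ideal inside $B$. The kernel $B_1=\{b\in B:bJ\subseteq B\}$ of the
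left action of $B$ on $J/B$ is a right ideal of $J$. Its index in $J$ is
at most $p^{m_1}$, where $m_1=m+m^2$. The kernel
$\fa=\{b\in B_1:Jb\subseteq B_1\}$ of the right action of $B_1$ on $J/B_1$
is a two-sided ideal of $J$. Its index is at most
$p^{m_1+m_1^2}\le p^{(m+1)^4}$.

The normal subgroup $1+\fa$ lies in $1+B$, so it acts diagonally through
conjugates of $\lambda$. By \eqref{eq:id},
$\lambda(1+xy)=\lambda(1+yx)$ for $x,y\in B$. For $x,y\in\fa$ and
$g\in1+J$ we obtain
\[
 \lambda\bigl(g(1+xy)g^{-1}\bigr)=\lambda\bigl(1+(gx)(yg^{-1})\bigr)
 =\lambda(1+yx)=\lambda(1+xy).
\]
Thus $\rho$ is scalar on $1+\fa^2$. Applying the definition of
$D_{(m+1)^4}(X)$ to the preimage of $\fa$ in $I(X)$ completes the proof.
\end{proof}

\section{Passage to IYB groups}\label{sec:pass}
The next lemma is the only place in the proof of Theorem~\ref{thm:p} where
the regular affine action is used.

\begin{lemma}\label{lem:orbits}
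Let $S$ be an IYB $p$-group. Let $F_1,\dots,F_t$ be subgroups such that
$[F_i,F_l]=1$ for $i\ne l$, and let $K\le C_S(F_1\cdots F_t)$. For some
$e$, the group $V_e(F_1)\times\cdots\times V_e(F_t)$ acts on the set of
cosets $Ks$, $s\in S$, in such a way that $f\in F_i$ sends $Ks$ to $Kfs$.
\end{lemma}
\begin{proof}
Let $S$ act regularly and affinely on $A$, with $p^eA=0$. Extend this to a
linear action on $A\oplus\Z/p^e\Z$ that is regular on $A\times\{1\}$. The
elements of augmentation one in $(\Z/p^e\Z)S$ preserve $A\times\{1\}$, so
each $V_e(F_i)$ acts on this set. These actions commute with each other
and with $K$. They therefore permute the $K$-orbits, and by regularity the
$K$-orbits correspond to the cosets $Ks$.
\end{proof}

We also use the classical double commutator identity. If a subgroup $X$
commutes elementwise with $gXg^{-1}$, then
\begin{equation}\label{eq:double}
 [[a,g],b]=[a,b]\qquad(a,b\in X).
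\end{equation}
So every normal subgroup containing $g$ contains $X'$.

A subgroup of defect two may have a centralizer of arbitrarily large
index. We compensate by taking many conjugates at once.

\begin{lemma}\label{lem:conj}
Let $P$ be a group of order $p^n$ with a nonabelian subgroup $F$ and a
normal subgroup $B$ such that $P/B$ is nonabelian. Assume that every
normal subgroup of $P$ either contains $F$ or lies in $B$. If
$P\trianglelefteq N\trianglelefteq S$ for a finite $p$-group $S$, then for
some $t\ge1$ there are $S$-conjugates $F_1,\dots,F_t$ of $F$, with
$[F_i,F_l]=1$ for $i\ne l$, such that
\[
 |S:C_S(F_1\cdots F_t)|\le p^{4n^3t}.
\]
\end{lemma}
\begin{proof}
We first show that at most $p^{2n^3}$ conjugates of $F$ fail to centralize
$P$. Put $C=C_N(P)$. It is normal in $N$, and
$|N/C|\le|\Aut P|\le p^{n^2}$. Every $S$-conjugate of $P$ is normal in $N$
and is generated by $n$ elements. These conjugates therefore have at most
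$p^{n^3}$ different images in $N/C$. Choose one conjugate for each image.

Suppose that $F^s$ does not centralize $P$, and let $P_1$ be the chosen
conjugate with $P_1C=P^sC$. The normal subgroup $P^s\cap C$ of $P^s$ does
not contain $F^s$, so it lies in $B^s$. The normal subgroup $P^s\cap P_1$
contains $[P^s,P_1]$, which has the same image in $N/C$ as $(P^s)'$. By
the modular law,
\[
 (P^s)'\le(P^s\cap P_1)(P^s\cap C)\le(P^s\cap P_1)B^s .
\]
Since $P/B$ is nonabelian, $P^s\cap P_1$ does not lie in $B^s$. Hence
$F^s\le P_1$. As $P_1$ has at most $p^{n^2}$ subgroups, there are at most
$p^{n^3+n^2}\le p^{2n^3}$ possibilities for $F^s$.

Let $\Omega$ be the set of $S$-conjugates of $F$, and let
$\{F_1,\dots,F_t\}$ be a maximal subset whose distinct members commute
elementwise. Since $F$ is nonabelian, every member of $\Omega$ fails to
centralize some $F_i$. The first part of the proof, applied to conjugates
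of $P$, gives $|\Omega|\le tp^{2n^3}$.

Choose a chain $N_S(F)=S_0<S_1<\cdots<S_d=S$ with all indices $p$, and
identify $\Omega$ with $S/S_0$. Let $X_i$ be the image of
$\{F_1,\dots,F_t\}$ in $S/S_i$, and let $R_i$ be the pointwise stabilizer
of $X_i$ in $S$. Then $R_0\le R_1\le\cdots\le R_d=S$ and
\[
 |X_i|\le\min(t,\ tp^{2n^3-i}).
\]
Each point of $X_i$ has $p$ preimages in $S/S_{i-1}$, which the $p$-group
$R_i$ permutes through a group of order at most $p$. Therefore
$|R_i:R_{i-1}|\le p^{|X_i|}$, and
\[
 \log_p|S:R_0|\le\sum_{i\ge1}\min(t,\ tp^{2n^3-i})\le(2n^3+1)t .
\]
Finally, $R_0$ normalizes every $F_i$, so $C_S(F_1\cdots F_t)$ has index
at most $|\Aut F|^t\le p^{n^2t}$ in $R_0$. The assertion follows because
$2n^3+n^2+1\le4n^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Take $H$ and $z$ from Proposition~\ref{prop:H} with $c=6p^{12}$. Let $T$
be the group of upper unitriangular $3\times3$ matrices over $\Z/p^2\Z$.
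It has order $p^6$, and $T'=\langle\tau\rangle$ has order $p^2$. Using
regular wreath products, put
\[
 W=H\wr T,\qquad P=W\wr T,\qquad F=W' .
\]
We identify $H$ and $W$ with the first factors of the respective base
groups, and we regard $\tau$ as an element of the top group of $W$. Let
$B$ be the base group of $P$. An element of $P\setminus B$ conjugates $W$
to a different factor. By \eqref{eq:double}, the triple $P,F,B$ satisfies
the assumption of Lemma~\ref{lem:conj} on normal subgroups, and
$P/B\cong T$ is nonabelian.

Put $n=\ell(P)$ and $m=8n^3$. Then $n\le2p^{12}\ell(H)$, so
$(m+1)^4\le(3n)^{12}\le(c\,\ell(H))^c$. Since $F$ contains $H'$, we have
$z\in D_{(m+1)^4}(F)$. The group $F$ also contains $\tau$, and the
$\langle\tau\rangle$-conjugates of $z$ generate a regular
$\F_p\langle\tau\rangle$-module. As $(1-\tau)^2\ne0$ in
$\F_p\langle\tau\rangle$, the element $y=[z,\tau]$ has order $p$ and is
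not central in $F$. In particular $F$ is nonabelian.
Proposition~\ref{prop:scalar} gives
\begin{equation}\label{eq:deg}
 \rho(y)\ne1\ \Longrightarrow\ \deg\rho>p^m
\end{equation}
for every $e$ and every irreducible complex representation $\rho$ of
$V_e(F)$.

Suppose that $P\trianglelefteq N\trianglelefteq\Gamma$ with $\Gamma$ IYB.
A Sylow $p$-subgroup $S$ of $\Gamma$ containing $P$ is IYB, and
$P\trianglelefteq N\cap S\trianglelefteq S$. Take $F_1,\dots,F_t$ from
Lemma~\ref{lem:conj}, let $y_i\in F_i$ be the corresponding conjugate of
$y$, and put $K=C_S(F_1\cdots F_t)$. By Lemma~\ref{lem:orbits}, the group
$V=\prod_iV_e(F_i)$ has a permutation representation $\pi$ on the cosets
of $K$, of degree at most $p^{4n^3t}$.

Consider the elementary abelian subgroup $Y=\prod_i\langle y_i\rangle$ of
$V$, and let $Y_0$ be the stabilizer in $Y$ of the coset $K$. No $y_i$
lies in $Y_0$, because $y_i\notin K$. So, for each $i$, at least half of
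the linear characters of $Y/Y_0$ are nontrivial on $y_i$. By averaging,
one of them is nontrivial on at least $t/2$ of the $y_i$.

This character occurs in $\pi|_Y$, and hence in the restriction of an
irreducible constituent $\rho_1\otimes\cdots\otimes\rho_t$ of $\pi$. Then
$\rho_i(y_i)\ne1$ for at least $t/2$ values of $i$. By \eqref{eq:deg},
the constituent has degree greater than $p^{mt/2}=p^{4n^3t}$. This exceeds
the degree of $\pi$, a contradiction.

The last assertions follow because $P$ is normal in $P\times K$ and
$P\rtimes K$, and is normal in the base group of $P\wr K$.
\end{proof}

\section{Groups with IYB Sylow subgroups}\label{sec:sol}
Coprime automorphisms constrain IYB structures by a result of Eisele
\cite[Proposition~2.3]{Eis}. Gong exploited this by realizing a non-IYB
group as a fixed subgroup in an IYB group \cite{Gong}. The next lemma does
the same for the groups of Proposition~\ref{prop:H}.

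\begin{lemma}\label{lem:fixed}
Let $H$ be a central extension of a nontrivial IYB $p$-group $\bar H$ by
$\Lambda=\Z/p^k\Z$, and let $q\ne p$ be prime. There is an IYB $p$-group
$\hat H$ with an automorphism $\alpha$ of order $q$ such that
$C_{\hat H}(\alpha)\cong H$.
\end{lemma}
\begin{proof}
Write $H=\Lambda\times\bar H$, with product
$(\lambda,g)(\lambda',h)=(\lambda+\lambda'+\omega(g,h),gh)$ for a
normalized $2$-cocycle $\omega$. Let $I$ and $U$ be the augmentation
ideals of $\Lambda\bar H$ and of $\Lambda\langle\alpha\rangle$, where
$\alpha$ has order $q$. Both are free over $\Lambda$, and $\alpha-1$ is
invertible on $U$. Put $M=I\otimes_\Lambda U$, and denote $\Lambda$-duals
by a star. Make $J=M^*\oplus M\oplus\Lambda$ a nilpotent ring by
\[
 (\xi,v,\lambda)(\xi',v',\lambda')=(0,0,\xi(v')).
\]
The group $\bar H\times\langle\alpha\rangle$ acts on $J$ by ring
automorphisms, trivially on $\Lambda$. The fixed subgroup of $\alpha$ in
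$D=1+J$ is the central subgroup $1+\Lambda$.

For fixed $g\in\bar H$, the elements $g(h-1)$ with $h\ne1$ form a basis of
$I$. Define $\mu(g)\in I^*$ by $\mu(g)(g(h-1))=\omega(g,h)$. Then
$\mu(gg')=\mu(g)+g\mu(g')$. Indeed, evaluated at $gg'(h-1)$ this is the
cocycle identity
\[
 \omega(gg',h)=\omega(g,g'h)-\omega(g,g')+\omega(g',h).
\]
Choose $u\in U$ and $u^*\in U^*$ with $u^*(u)=1$, and define
$\iota:H\to D$ by
\[
 \iota(\lambda,g)=1+\bigl(\mu(g)\otimes u^*,\ (g-1)\otimes u,\ \lambda\bigr).
\]
The definition of the product in $J$ gives
$\iota(xx')=\iota(x)\,\bar x(\iota(x'))$, where $\bar x$ is the image of
$x$ in $\bar H$.

Let $\bar H$ act regularly and affinely on $\bar A$. Form $D\rtimes H$,
with $H$ acting through $\bar H$. For $d\in D$ and $x\in H$, let $dx$ act
on $D\times\bar A$ by
\[
 (d',a)\longmapsto\bigl(\iota(x)\,\bar x(d')\,d^{-1},\ \bar x\cdot a\bigr).
\]
This is a transitive action of $D\rtimes H$. It is affine when $D$ is
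identified with the additive group of $J$. The stabilizer of $(1,0)$ is
the central subgroup
$Z=\{(1+\lambda)\cdot(\lambda,1):\lambda\in\Lambda\}$. So
$\hat H=(D\rtimes H)/Z$ acts regularly and is IYB.

Let $\alpha$ act on $D$ as above and trivially on $H$. It centralizes $Z$
and induces an automorphism of $\hat H$ of order $q$. Since the action is
coprime, $C_{\hat H}(\alpha)=((1+\Lambda)\times H)/Z\cong H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sol}]
Take $H$ and $z$ from Proposition~\ref{prop:H} with $c=2q$, and take
$\hat H$ and $\alpha$ from Lemma~\ref{lem:fixed}. On $P=\hat H^q$ let
$\alpha$ act diagonally, and let $\beta$ permute the factors cyclically.
Put
\[
 Q=\langle\alpha\rangle\times\langle\beta\rangle,\qquad G=P\rtimes Q .
\]
The group $P$ is a direct product of IYB groups and $Q$ is abelian of
order $q^2$, so the Sylow subgroups of $G$ are IYB. The chief factors of
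$G$ in $P$ are irreducible $\F_pQ$-modules. If $q$ divides $p-1$, they
have order $p$, and $G$ is supersoluble. Write $P_0=C_P(\alpha)=H^q$ and
$n=\ell(P_0)=q\,\ell(H)$.

Suppose that $G$ is subnormal in an IYB group $\Gamma$. Factor out the
$p'$-part of the abelian group on which $\Gamma$ acts regularly. This
gives a transitive affine action of $\Gamma$ on an abelian $p$-group $A$,
whose stabilizers are Hall $p'$-subgroups, as in \cite[Theorem~2.4]{CV}. A
Hall subgroup meets a subnormal subgroup in a Hall subgroup. Hence every
stabilizer in $G$ is conjugate to $Q$, and every $G$-orbit on $A$ is
isomorphic to $G/Q$. In particular $P$ acts freely on $A$.

Choose the origin of $A$ at a point fixed by $Q$, so that $Q$ acts
linearly. Let $\nu$ be the number of $G$-orbits. The action of $Q$ on
$G/Q$ is its action on $P$ by conjugation, so
\[
 |C_A(\alpha)|=\nu\,|P_0|,\qquad |C_A(Q)|=\nu\,|C_P(Q)| .
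\]
The subgroup $A_0=C_A(\alpha)$ is invariant under the affine action of
$P_0\langle\beta\rangle$, which commutes with $\alpha$. By coprime action
$A_0=C_A(Q)\oplus(\beta-1)A_0$. The unknown number $\nu$ cancels, and we
get $|(\beta-1)A_0|\le p^n$.

Let $G_0$ be the normal closure of $\beta$ in $P_0\langle\beta\rangle$.
Adjoining conjugates of $\beta$ one at a time, we find at most $n+1$
conjugates $\beta_i=x_i\beta x_i^{-1}$, with $x_i\in P_0$, that generate
$G_0$. If $L_i$ is the linear part of $x_i$, then
$\beta_i(a)-a\in L_i(\beta-1)A_0$ for all $a\in A_0$. Thus $G_0$ preserves
the subgroup
\[
 A_1=\sum_iL_i(\beta-1)A_0,\qquad\text{and}\qquad
 m:=\ell(A_1)\le n(n+1).
\]
By \eqref{eq:double}, $G_0$ contains the derived subgroup $H'$ of the
first factor of $P_0$. So $H'$ acts affinely and freely on $A_1$. But
\[
 m^2+m\le(2n)^4\le(c\,\ell(H))^c,
\]
and Lemma~\ref{lem:small} shows that $z\ne1$ acts trivially on $A_1$. This
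is a contradiction.
\end{proof}

\section{Direct factors and small overgroups}
Lemma~\ref{lem:orbits} also determines when the repair by a direct factor
found in \cite{Gong} is possible. By a complement to $X$ in a group $V$ we
mean a subgroup $K$, not necessarily normal, with $V=XK$ and $X\cap K=1$.

\begin{corollary}
A finite $p$-group $X$ is a direct factor of an IYB group if and only if
it has a complement in $V_e(X)$ for some $e$.
\end{corollary}
\begin{proof}
If $X\times K$ is IYB, we may pass to a Sylow subgroup and assume that $K$
is a $p$-group. By Lemma~\ref{lem:orbits}, some $V_e(X)$ acts on the
cosets of $K$, and $X$ acts regularly on them. A point stabilizer is then
a complement. Conversely, let $K$ be a complement in $V_e(X)=1+J$. The
action $(x,k)\cdot u=xuk^{-1}$ of $X\times K$ on $1+J$ is regular and
affine.
\end{proof}

Finally, even without any normality requirement, the embedding theorem of
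\cite{CJR} admits no polynomial bound on the length of the overgroup.

\begin{corollary}
For every prime $p$ and integer $c\ge1$ there is a group of order $p^n$,
for some $n$, that embeds in no IYB group of order at most $p^{n^c}$.
\end{corollary}
\begin{proof}
Take $H$ from Proposition~\ref{prop:H} with $2c$ in place of $c$, and put
$n=\ell(H)$. If $H$ lies in such an IYB group, then it lies in an IYB
Sylow subgroup of order $p^m$ with $m\le n^c$. So it acts freely and
affinely on an abelian group of order $p^m$. Since
$m^2+m\le(2cn)^{2c}$, this contradicts Lemma~\ref{lem:small}.
\end{proof}

The groups constructed here are very large, and we have not tried to
minimize their orders. Every finite $p$-group is subnormal in some IYB
group, and Theorem~\ref{thm:p} shows that defect at least three may be
needed. Our argument does not decide whether the least possible defect is
unbounded.

\begin{thebibliography}{99}
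\bibitem{Bac} D.~Bachiller, Counterexample to a conjecture about braces,
\emph{J. Algebra} \textbf{453} (2016), 160--176.
\bibitem{Ben} Y.~Benoist, Une nilvari\'et\'e non affine,
\emph{J. Differential Geom.} \textbf{41} (1995), 21--52.
\bibitem{Boy} M.~Boyarchenko, Representations of unipotent groups over
local fields and Gutkin's conjecture, arXiv:1003.2742 (2010).
\bibitem{CV} R.~Cascella and L.~Vendramin, A note on IYB groups,
arXiv:2612.11565 (2026).
\bibitem{CJR} F.~Ced\'o, E.~Jespers and \'A.~del R\'io,
Involutive Yang--Baxter groups, \emph{Trans. Amer. Math. Soc.}
\textbf{362} (2010), 2541--2558.
\bibitem{CO} F.~Ced\'o and J.~Okni\'nski, New classes of IYB groups,
arXiv:2502.14805 (2025).
\bibitem{Eis} F.~Eisele, On the IYB-property in some solvable groups,
\emph{Arch. Math. (Basel)} \textbf{101} (2013), 309--318.
\bibitem{Gong} L.~Gong, A congruence-group counterexample to Kourovka
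Problem 21.7, arXiv:2611.13792 (2026).
\bibitem{Hal} Z.~Halasi, On the characters and commutators of finite
algebra groups, \emph{J. Algebra} \textbf{275} (2004), 481--487.
\bibitem{KN} E.~I.~Khukhro and V.~D.~Mazurov (eds.),
\emph{The Kourovka Notebook}, 21st issue (2026).
\bibitem{Lew} J.~Lewin, Subrings of finite index in finitely generated
rings, \emph{J. Algebra} \textbf{5} (1967), 84--88.
\bibitem{MBJ} H.~Meng, A.~Ballester-Bolinches and P.~Jim\'enez-Seral,
Finite soluble groups with Sylow subgroups of class at most two are
IYB-groups, arXiv:2611.11451 (2026).
\bibitem{Mil} J.~Milnor, \emph{Introduction to Algebraic $K$-Theory},
Ann. of Math. Studies 72, Princeton University Press, 1971.
\bibitem{Wei} C.~A.~Weibel, \emph{The $K$-Book: An Introduction to
Algebraic $K$-Theory}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.
\end{thebibliography}
\end{document}
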